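\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\CP1{\mathbb{C}\mathrm{P}^1}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\br{\mathbf{r}}
\def\bz{\mathbf{z}}
\def\oM{\overline{\mathcal{M}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Inequalities for double Hurwitz numbers]{On inequalities for double Hurwitz numbers with completed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we strengthen the strong piecewise polynomiality theorem of Shadrin, Spitz, and Zvonkine, which writes a double Hurwitz number with completed cycles as an alternating sum $P_0-P_1+\dots\pm P_g$ of positive homogeneous piecewise polynomials. We prove that replacing two parts $(a,b)$ of a ramification profile by $(a+b,0)$ never decreases the connected Hurwitz number, any component $P_k$, or any tail $P_j-P_{j+1}+\cdots$. This holds in every genus, for completed cycles of arbitrary lengths, and across all walls. At integer points the tails are non-negative, so the partial sums bound the Hurwitz number alternately from above and from below. We deduce the optimal upper bound for every $P_k$. For simple branching, every normalized double Hurwitz number lies between the values of the ELSV formula and of the one-part formula of Goulden, Jackson, and Vakil.
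\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The way a double Hurwitz number depends on its two ramification profiles was understood in several steps. First, Goulden, Jackson, and Vakil~\cite{GouJacVak05} showed that the dependence is piecewise polynomial and conjectured which degrees occur. Second, the chambers and the wall crossings were described by Shadrin, Shapiro, and Vainshtein~\cite{ShaShaVai08} in genus~$0$ and by Cavalieri, Johnson, and Markwig~\cite{CavJohMar10} in general. Third, Johnson~\cite{Joh10} proved the conjecture on the degrees and showed that the homogeneous components alternate in sign. Fourth, Shadrin, Spitz, and Zvonkine~\cite[Theorem~6.4]{ShaSpiZvo12} extended this to $s$ completed $(r+1)$-cycles: inside a chamber, the genus $g$ Hurwitz number is
\begin{equation}\label{eq:intro}
h=P_0-P_1+\dots+(-1)^gP_g,
\end{equation}
where $P_k$ is a homogeneous polynomial of degree $2g+s-1-2k$ that is positive on the chamber.

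Piecewise polynomiality has since been established for monotone, spin, and leaky Hurwitz numbers, see~\cite{HahKraLew17,GiaKraLew25,HahKra26}. In genus $0$, Duchi, Poulalhon, and Schaeffer~\cite{DucPouSch14} wrote the ordinary chamber polynomials as positive sums over trees. The size of Hurwitz numbers has been studied through large genus asymptotics, see~\cite{DoHeRob24,LouTey26} and, for completed cycles,~\cite{AccLewRuz26}. We do not know of an earlier result that controls the cancellation in~\eqref{eq:intro}, or that orders the values of its terms at different profiles, in arbitrary genus.

We obtain both kinds of results, for connected numbers and for completed cycles whose lengths need not be equal. The functions in~\eqref{eq:intro} extend continuously to profiles with zero parts. Our main result, Theorem~\ref{thm:main}, says that at non-zero integer points every tail $R_j=P_j-P_{j+1}+\cdots$ satisfies
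\begin{equation}\label{eq:intro2}
0\le R_j(a,b,\mu_3,\dots,\mu_m;\nu)\le R_j(a+b,0,\mu_3,\dots,\mu_m;\nu).
\end{equation}
Since $h=R_0$ and $P_k=R_k+R_{k+1}$, this includes the Hurwitz number itself and each of its components. The two points in~\eqref{eq:intro2} can be separated by many walls. As a consequence, we find the best constant $C_k$ in the inequality $0<P_k\le C_k|\mu|^{2g+s-1-2k}$ for all values of the parameters. Merging parts cannot be replaced by increasing the profile in the dominance order. We do not find the best constant in the corresponding lower bound at real points, see Section~\ref{sec:limits}.

\subsection{Organization of the paper}

Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:words} we put the commutation algorithm of~\cite{OkoPan06,Joh10,ShaSpiZvo12} in the form that we need. In Section~\ref{sec:closed} we use it to extend~\eqref{eq:intro}, together with the positivity of the $P_k$, to the walls and to profiles with zero parts. These sections rely on known methods.

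The main new argument is in Section~\ref{sec:merge}, where we compare the generating series before and after merging two parts. In Section~\ref{sec:structure} we deduce the main theorem and the optimal bounds, specialize them to simple branching, and discuss how far they can be extended.

\subsection{Notation}

We put $\zeta(z)=e^{z/2}-e^{-z/2}$ and $\cS(z)=\zeta(z)/z$, and define the positive numbers $b_k$ by $1/\cS(z)=\sum_{k\ge0}(-1)^kb_kz^{2k}$. For an integer $p\ge0$, let $D_p=\{-\frac{p-1}2,-\frac{p-3}2,\dots,\frac{p-1}2\}$. This set has $p$ elements, and
\begin{equation}\label{eq:qnumber}
\frac{\zeta(pz)}{\zeta(z)}=\sum_{u\in D_p}e^{uz}=\sum_{u\in D_p}\cosh(uz).
\end{equation}

For formal power series, $A\succeq B$ means that all coefficients of $A-B$ are non-negative. For instance, $\zeta(pz)/\zeta(z)\succeq0$.

We write $Z=z_1+\dots+z_s$. For $\br=(r_1,\dots,r_s)$, the symbol $[\bz^{\br+1}]$ extracts the coefficient of $z_1^{r_1+1}\cdots z_s^{r_s+1}$. The sum of the entries of a vector $\mu$ is $|\mu|$, and $\mu_I=\sum_{i\in I}\mu_i$.

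\section{Hurwitz numbers with completed cycles}\label{sec:def}

In this section we recall the operator definition of the connected Hurwitz numbers. The conventions are those of~\cite{OkoPan06,ShaSpiZvo12}.

\subsection{Operators}

The charge zero infinite wedge space, with vacuum $|0\rangle$, carries the operators
\[
\E_p(x)=\sum_{k\in\Z+\frac12}e^{x(k-p/2)}E_{k-p,k}+\frac{\delta_{p,0}}{\zeta(x)},\qquad p\in\Z,
\]
and $\alpha_p=\E_p(0)$ for $p\ne0$. We use three facts from~\cite[Section~2]{OkoPan06}. The adjoint of $\E_p(x)$ is $\E_{-p}(x)$. For $p\ge0$ we have $\E_p(x)|0\rangle=\delta_{p,0}\,\zeta(x)^{-1}|0\rangle$. Finally,
\begin{equation}\label{eq:comm}
[\E_p(x),\E_q(y)]=\zeta(py-qx)\,\E_{p+q}(x+y).
\end{equation}

We write $\langle A\rangle=\langle0|A|0\rangle$. Connected expectations are defined recursively by
\begin{equation}\label{eq:cumulant}
\langle A_1\cdots A_N\rangle=\sum_\pi\prod_{B\in\pi}\Big\langle\prod_{i\in B}A_i\Big\rangle^\circ,
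\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,N\}$ and the operators in a block keep their order.

\subsection{Connected Hurwitz numbers}

Let $m,n,s\ge1$. Let $\mu=(\mu_1,\dots,\mu_m)$ and $\nu=(\nu_1,\dots,\nu_n)$ be vectors of positive integers with $|\mu|=|\nu|=d$.

\begin{definition}
We set
\begin{equation}\label{eq:H}
H(\mu;\nu)=\frac1{\prod\mu_i\prod\nu_j}\Big\langle\prod_{i=1}^m\alpha_{\mu_i}\prod_{k=1}^s\E_0(z_k)\prod_{j=1}^n\alpha_{-\nu_j}\Big\rangle^\circ .
\end{equation}
For $\br\in\Z_{\ge0}^s$ with $|\br|=2g-2+m+n$, where $g\in\Z_{\ge0}$, the \emph{connected double Hurwitz number} of genus $g$ with completed cycles of lengths $r_1+1,\dots,r_s+1$ is $h_\br(\mu;\nu)=[\bz^{\br+1}]H(\mu;\nu)$.
\end{definition}

The scalar part of $\E_0$ does not contribute to~\eqref{eq:H}, so $H$ is a power series. It is symmetric in the $\mu_i$, in the $\nu_j$, and in the $z_k$. Taking adjoints gives $H(\mu;\nu)=H(\nu;\mu)$.

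\begin{remark}
For $\br=(r,\dots,r)$ we get the number $h^{s,\circ}_{\mu,\nu}$ of~\cite{ShaSpiZvo12}, which agrees with the disconnected number away from the walls $\mu_I=\nu_J$. For $r=1$ it is the ordinary double Hurwitz number with labelled preimages of $0$ and $\infty$. For general $\br$ it is a connected stationary Gromov--Witten invariant of $\CP1$ relative to two points, with labelled contact points~\cite{OkoPan06}.
\end{remark}

\section{Computation of connected expectations}\label{sec:words}

In this section we restate the recursion of~\cite[Section~3]{OkoPan06} and the algorithm of~\cite{Joh10,ShaSpiZvo12} as rules for rewriting words.

\subsection{Words}

A \emph{letter} is a pair $v=(p,x)$ consisting of an integer $p$, its \emph{energy}, and a linear form $x\succeq0$ in some formal variables, its \emph{argument}. Letters are added componentwise, and we put
\[
(p,x)\wedge(q,y)=py-qx .
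\]
Note that $(p,x)\wedge(q,y)\succeq0$ if $p\ge0\ge q$. A \emph{word} is a finite sequence of letters. It is \emph{balanced} if its energies add up to $0$. We denote the sum of the arguments of a balanced word by $Z$; in our applications this sum is $z_1+\dots+z_s$. For a balanced word with non-zero arguments, we set
\[
G\big((p_1,x_1),\dots,(p_N,x_N)\big)=\zeta(Z)\,\langle\E_{p_1}(x_1)\cdots\E_{p_N}(x_N)\rangle^\circ .
\]

\begin{lemma}\label{lem:rules}
The function $G$ satisfies the following rules.
\begin{itemize}
\item[(G1)] $G(\dots,v,w,\dots)=G(\dots,w,v,\dots)+\zeta(v\wedge w)\,G(\dots,v+w,\dots)$.
\item[(G2)] If $N\ge2$, and $p_1\le0$ or $p_N\ge0$, then $G=0$.
\item[(G3)] If $N=1$, then $G=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Subtract the expansions~\eqref{eq:cumulant} for the two orders of $v$ and $w$. The partitions that separate $v$ from $w$ cancel. The other partitions correspond to those of the word in which the two operators are replaced by their commutator. So (G1) follows from~\eqref{eq:comm} by induction on $N$.

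If $p_N\ge0$, the vacuum is an eigenvector of the last operator $A_N$. Hence $\langle AA_N\rangle=\langle A\rangle\langle A_N\rangle$ for all $A$, and the partitions in which $\{N\}$ is a block already give the left-hand side of~\eqref{eq:cumulant}. By induction, the connected expectation vanishes for $N\ge2$. The case $p_1\le0$ is adjoint to this one. Rule (G3) is the equality $\langle\E_0(Z)\rangle=1/\zeta(Z)$.
\end{proof}

\subsection{A sum of products}

\begin{lemma}\label{lem:product}
Let $N\ge2$. In the space $\{p\in\R^N\mid |p|=0\}$, let $C$ be a chamber of the arrangement of the hyperplanes $p_I=0$, where $I$ is a non-empty proper subset. There is a finite sum of expressions
\begin{equation}\label{eq:product}
\zeta(fZ)\prod_{j=1}^{N-2}\zeta(L_j)
\end{equation}
that is equal to $G$ at all integer points of the closure $\overline C$. Here $f$ is a sum of some of the energies, each $L_j$ is bilinear in the energies and the arguments, and $f\ge0$ and $L_j\succeq0$ on $\overline C$.
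\end{lemma}

\begin{proof}
Call a sum of some, but not all, of the letters positive or negative according to the sign of its energy on $C$. The corresponding weak inequality holds on $\overline C$. A word that begins with a negative letter or ends with a positive one is therefore killed by (G2). Any other word of length at least $2$ has a positive letter $v$ followed by a negative letter $w$. We apply (G1) to this pair, and note that $v\wedge w\succeq0$ on $\overline C$.

One of the resulting words is shorter, and the other has fewer pairs in which a positive letter precedes a negative one. So the process stops. A surviving term has gone through $N-1$ mergers. The last of them joins two letters $(f,x)$ and $(-f,Z-x)$ and gives the factor $\zeta(fZ)$.
\end{proof}

Taking independent variables as arguments, we see that $G$ is a power series in them. We may therefore let some arguments be zero, and the rules remain true. For a letter of energy $p\ne0$ this replaces $\E_p(x)$ by $\alpha_p$.

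We also use Lemma~\ref{lem:product} to define $G$ for real energies. Two closed chambers meet in a rational cone, and a polynomial on such a cone is determined by its values at integer points. So the definition is consistent, the coefficients of $G$ are continuous in the energies, and the rules still hold. For $N\ge2$ and $Z\neq0$, Equations~\eqref{eq:product} and~\eqref{eq:qnumber} give
\begin{align}
G/Z&\succeq0\quad\text{for real energies},\label{eq:posreal}\\
G/\zeta(Z)&\succeq0\quad\text{for integer energies}.\label{eq:posint}
\end{align}

\subsection{Reduction to negative words}

We call a word \emph{negative} if all its energies are negative integers.

\begin{lemma}\label{lem:negative}
Let $W$ be a word with integer energies whose sum is negative. There are finitely many negative words $W_i$, each with the same sum of letters as $W$, and series $c_i\succeq0$, such that
\[
G(U,W)=\sum_ic_i\,G(U,W_i)
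\]
for every word $U$ for which $(U,W)$ is balanced.
\end{lemma}

\begin{proof}
The word $U$ is non-empty. If the last energy in $W$ is non-negative, then $G(U,W)=0$ by (G2). Otherwise, either $W$ is negative, or it has a letter $v$ of non-negative energy followed by a letter $w$ of negative energy. In the second case we apply (G1), where $v\wedge w\succeq0$, and repeat. This stops for the same reason as in Lemma~\ref{lem:product}, and no step depends on $U$.
\end{proof}

\subsection{Example: the Hurwitz word}

We put
\[
T(\mu;\nu)=G\big((\mu_1,0),\dots,(\mu_m,0),(0,z_1),\dots,(0,z_s),(-\nu_1,0),\dots,(-\nu_n,0)\big),
\]
so that
\begin{equation}\label{eq:HT}
H(\mu;\nu)=\frac{T(\mu;\nu)}{\zeta(Z)\prod\mu_i\prod\nu_j}.
\end{equation}
By (G1), adjacent letters with zero arguments commute. In two cases only one term survives:
\begin{align}
T(d;d)&=\zeta(dZ)\prod_{k=1}^s\zeta(dz_k),\label{eq:dd}\\
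T(\mu;\nu)&=\prod_{i=1}^m\zeta(\mu_iz_1)\prod_{j=1}^n\zeta(\nu_jz_1)\qquad\text{if }s=1.\label{eq:sone}
\end{align}
For~\eqref{eq:dd} we move the letters $(0,z_k)$ to the left. For~\eqref{eq:sone} we move the letters $(\mu_i,0)$ to the right and then the letters $(-\nu_j,0)$ to the left.

\section{Piecewise polynomiality on the closed cone}\label{sec:closed}

In this section we extend the theorem of Shadrin, Spitz, and Zvonkine from the open chambers to the cone
\[
K=\{(\mu;\nu)\in\R_{\ge0}^m\times\R_{\ge0}^n\mid|\mu|=|\nu|\}.
\]
Its \emph{chambers} are the components of the complement of the walls $\mu_I=\nu_J$ in its relative interior, where $I$ and $J$ are non-empty proper subsets.

\subsection{Walls and zero parts}

We set $V(\mu;\nu)=\cS(Z)H(\mu;\nu)$.

\begin{proposition}\label{prop:closed}
We have $V=\sum_{j\ge0}V_j$, where $V_j$ is homogeneous of degree $m+n+s-2+2j$ in $z_1,\dots,z_s$. The coefficients of $V_j$ extend to continuous functions on $K$ that are homogeneous polynomials of degree $s-1+2j$ on the closure of each chamber. The resulting extension of $H=V/\cS(Z)$ satisfies
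\begin{equation}\label{eq:zero}
H(\mu,0;\nu)=H(\mu;\nu,0)=Z\,H(\mu;\nu),
\end{equation}
and $H\succeq0$ at all non-zero integer points of $K$.
\end{proposition}

\begin{proof}
On a chamber of $K$, every sum of energies of the Hurwitz word has constant sign or vanishes identically. So $T$ is given there by one sum of expressions~\eqref{eq:product}. Each of them is divisible by $Z$ and is a product of $m+n+s-1$ odd series in bilinear forms. Hence the terms of $T$ have the same degree in $\bz$ as in $(\mu;\nu)$, and this degree is of the form $m+n+s-1+2j$ with $j\ge0$.

Moving the letter $(\mu_m,0)$ to the right, we obtain
\begin{equation}\label{eq:move}
T(\mu;\nu)=\sum_{k=1}^s\zeta(\mu_mz_k)\,G(W^k),
\end{equation}
where $W^k$ is the Hurwitz word with $(\mu_m,0)$ deleted and $(0,z_k)$ replaced by $(\mu_m,z_k)$. So on each chamber the coefficients of $T$ are divisible by $\mu_m$, and by symmetry by every $\mu_i$ and $\nu_j$. If $m+n\ge3$, these linear forms are pairwise non-proportional, and their product divides $T$. If $m=n=1$, the same follows from~\eqref{eq:dd}. Thus $V=T/(Z\prod\mu_i\prod\nu_j)$ has polynomial coefficients of the stated degrees on each chamber.

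These coefficients are continuous in the interior of $K$, because those of $T$ are. Since they have finitely many polynomial pieces, they are Lipschitz on bounded convex subsets of the interior. So they extend continuously to $K$.

For $m\ge2$, divide~\eqref{eq:move} by $\mu_m$ and let $\mu_m\to0$, while the other parts tend to positive limits. Every $W^k$ tends to the Hurwitz word of the remaining parts. This proves~\eqref{eq:zero} when these parts are positive, and the general case follows by continuity. The last assertion follows from~\eqref{eq:posint}, \eqref{eq:HT}, and~\eqref{eq:zero}.
\end{proof}

Now fix $\br$ with $|\br|=2g-2+m+n$. Expanding $1/\cS(Z)$, we get the following equality of functions on $K$:
\begin{equation}\label{eq:Pk}
h_\br=\sum_{k=0}^g(-1)^kP_k,\qquad P_k=b_k[\bz^{\br+1}]Z^{2k}V=b_k[\bz^{\br+1}]Z^{2k}V_{g-k}.
\end{equation}
The function $P_k$ is homogeneous of degree $2g+s-1-2k$. For $\br=(r,\dots,r)$, its restriction to a chamber is therefore the polynomial $P_k$ in~\eqref{eq:intro}.

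\subsection{Positivity}

\begin{proposition}\label{prop:positive}
For $0\le k\le g$, we have $P_k>0$ on $K\setminus\{0\}$.
\end{proposition}

\begin{proof}
We first treat genus $0$. We claim that $[\bz^{\rho+1}]V_0>0$ on $K\setminus\{0\}$ for every $\rho\in\Z_{\ge0}^s$ with $|\rho|=m+n-2$, and use induction on $m+n+s$. A zero part can be removed by~\eqref{eq:zero}, since $V\succeq0$ by~\eqref{eq:posreal}. So we assume that all parts are positive. For $s=1$ the claim follows from~\eqref{eq:sone}.

Let $s\ge2$. Consider the numbers $\mu_I-\nu_J$ with $|I|+|J|=\rho_1+1$. Their average is zero. They are not all equal, because $1\le\rho_1+1<m+n$. So we can choose $I$ and $J$ with $\delta=\mu_I-\nu_J>0$.

Using (G1), we bring the letters $(\mu_i,0)$, $i\in I$, and $(-\nu_j,0)$, $j\in J$, next to the letter with argument $z_1$ and merge them with it. All the wedge products that occur are $\succeq0$, so by~\eqref{eq:posreal} the other terms contribute non-negatively to $T/Z$. The term that we keep is a multiple of the value of $G/Z$ on a word containing the letter $(\delta,z_1)$. Setting $z_1=0$ in this last factor can only decrease the coefficients. We obtain
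\[
V(\mu;\nu)\succeq\delta\,z_1^{\rho_1+1}\,V\big((\mu_i)_{i\notin I},\delta;(\nu_j)_{j\notin J}\big),
\]
where the series $V$ on the right is taken in $z_2,\dots,z_s$. Its profiles have $m+n-\rho_1$ parts in total, so the induction hypothesis applies to $(\rho_2,\dots,\rho_s)$. This proves the claim.

At a point with positive parts, every non-zero term~\eqref{eq:product} of $T$ has $f>0$. Expanding $\zeta(fZ)$, we get $V_j\succeq\gamma_jZ^{2j}V_0$ for some numbers $\gamma_j>0$ that depend on the point. By~\eqref{eq:zero}, this holds at every point of $K\setminus\{0\}$. Hence $P_k\ge b_k\gamma_{g-k}[\bz^{\br+1}]Z^{2g}V_0$. This is positive by the claim, applied to any $\rho$ with $0\le\rho_i\le r_i$ and $|\rho|=|\br|-2g$.
\end{proof}

\section{Merging two parts}\label{sec:merge}

In this section we compare the series $H$ before and after two parts are merged.

\subsection{The inequality}

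\begin{theorem}\label{thm:merge}
Let $a$, $b$, and the entries of $\mu'$ and $\nu$ be positive integers with $a+b+|\mu'|=|\nu|$, where $\mu'$ may be empty. Then
\begin{equation}\label{eq:merge}
H(a,b,\mu';\nu)\preceq Z\,H(a+b,\mu';\nu).
\end{equation}
In particular, if all $r_i\ge1$, then
\[
h_{(r_1,\dots,r_s)}(a,b,\mu';\nu)\le\sum_{i=1}^sh_{(r_1,\dots,r_i-1,\dots,r_s)}(a+b,\mu';\nu).
\]
\end{theorem}

In the proof, the letters $(a,0)$ and $(b,0)$ absorb negative letters one at a time, until one of their energies stops being positive. We compare this with the single letter $(a+b,0)$ absorbing the same letters. This bookkeeping is modelled on the broken lines of Gross, Hacking, and Keel~\cite{GroHacKee15}, although we use no result of that theory. The last absorption needs the following inequality.

\begin{lemma}\label{lem:last}
Let $p$ and $q$ be positive integers, let $M=(p+q)/2$, and let $Z=X+Y$. Put
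\[
\Phi=\zeta(2MY)\Big(Z\cosh\frac{pZ}2-\frac{\zeta(pZ)}p\Big)+\zeta(2MX)\Big(Z\cosh\frac{qZ}2-\frac{\zeta(qZ)}q\Big).
\]
Then $\Phi/\zeta(Z)$ is a power series in $X$ and $Y$ with non-negative coefficients.
\end{lemma}

Both summands of $\Phi$ have non-negative coefficients. After division by $\zeta(Z)$, however, they have poles on $Z=\pm2\pi i$, which cancel only in the sum.

\subsection{Proofs}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Let $c=ab/(a+b)$, so that $c/a+c/b=1$. Consider balanced words $(v,w,W)$ in which $W$ is negative, the arguments add up to $Z$, and $v=(p,x)$ and $w=(q,y)$ have integer energies $p\le a$ and $q\le b$. We define
\[
\Delta(v,w;W)=cZ\cosh\frac{v\wedge w}2\,G(v+w,W)-\frac ca\,G(v,w,W)-\frac cb\,G(w,v,W).
\]
We claim that
\begin{equation}\label{eq:claim}
\Delta(v,w;W)/\zeta(Z)\succeq0\qquad\text{if $W$ is non-empty.}
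\end{equation}

This claim implies the theorem. Indeed, the letters $v=(a,0)$ and $w=(b,0)$ commute, so for them $\Delta=cZ\,G(v+w,W)-G(v,w,W)$. We apply Lemma~\ref{lem:negative} to the rest of the Hurwitz word, with $U=(v,w)$ and with $U=(v+w)$. This gives
\[
cZ\,T(a+b,\mu';\nu)-T(a,b,\mu';\nu)=\sum_ic_i\,\Delta(v,w;W_i).
\]
Dividing by $ab\,\zeta(Z)\prod\mu'_i\prod\nu_j$, we obtain~\eqref{eq:merge}.

We prove~\eqref{eq:claim} by induction on the length of $W$. Note that $p+q>0$.

\smallskip
\emph{Case 1: $q\le0$ or $p\le0$.} The definition of $\Delta$ is symmetric under the exchange of $(v,a)$ and $(w,b)$, so we may assume that $q\le0$. Then $0\le-q<p\le a$, and the form $\omega=v\wedge w=py-qx$ satisfies $0\preceq\omega\preceq aZ$. By (G2) we have $G(w,v,W)=0$, and then (G1) gives $G(v,w,W)=\zeta(\omega)G(v+w,W)$. Therefore
\[
\frac{\Delta(v,w;W)}{\zeta(Z)}=\frac ca\Big(aZ\cosh\frac\omega2-\zeta(\omega)\Big)\frac{G(v+w,W)}{\zeta(Z)}.
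\]
We have $aZ\cosh(\omega/2)\succeq\omega\cosh(\omega/2)\succeq\zeta(\omega)$, and the last factor is $\succeq0$ by~\eqref{eq:posint}.

\smallskip
\emph{Case 2: $p,q>0$.} Write $W=(u,W')$, and put $A=v\wedge u\succeq0$ and $B=w\wedge u\succeq0$. Moving $u$ to the left, we get
\begin{align*}
G(v,w,u,W')&=\zeta(B)\,G(v,w+u,W')+\zeta(A)\,G(v+u,w,W'),\\
G(w,v,u,W')&=\zeta(B)\,G(w+u,v,W')+\zeta(A)\,G(w,v+u,W'),\\
G(v+w,u,W')&=\zeta(A+B)\,G(v+w+u,W').
\end{align*}
With $\omega=v\wedge w$, we have $v\wedge(w+u)=\omega+A$ and $(v+u)\wedge w=\omega-B$. The identity
\[
\zeta(A+B)\cosh\frac\omega2=\zeta(B)\cosh\frac{\omega+A}2+\zeta(A)\cosh\frac{\omega-B}2
\]
shows that the first term of $\Delta$ obeys the same recursion as the other two. Thus
\begin{equation}\label{eq:recursion}
\Delta(v,w;W)=\zeta(B)\,\Delta(v,w+u;W')+\zeta(A)\,\Delta(v+u,w;W').
\end{equation}
Adding $u$ lowers an energy, so the bounds by $a$ and $b$ are preserved. If $W'$ is non-empty, the induction hypothesis proves~\eqref{eq:claim}.

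Suppose that $W'$ is empty. Then $u=(-p-q,Z-x-y)$, whence $\omega+A=pZ$ and $\omega-B=-qZ$. Evaluating $G$ on words with one and two letters, we turn~\eqref{eq:recursion} into
\[
\frac{\Delta(v,w;W)}c=\zeta(B)\Big(Z\cosh\frac{pZ}2-\frac{\zeta(pZ)}a\Big)+\zeta(A)\Big(Z\cosh\frac{qZ}2-\frac{\zeta(qZ)}b\Big).
\]
The forms $X=A/(p+q)$ and $Y=B/(p+q)$ are $\succeq0$ and add up to $Z$. For these values of $X$ and $Y$,
\[
\frac{\Delta(v,w;W)}{c\,\zeta(Z)}=\frac\Phi{\zeta(Z)}+\Big(\frac1p-\frac1a\Big)\zeta(B)\frac{\zeta(pZ)}{\zeta(Z)}+\Big(\frac1q-\frac1b\Big)\zeta(A)\frac{\zeta(qZ)}{\zeta(Z)}.
\]
The first term is $\succeq0$ by Lemma~\ref{lem:last}. The other two are $\succeq0$ by~\eqref{eq:qnumber}, since $p\le a$ and $q\le b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:last}]
The forms $MY-pZ/2$ and $MX-qZ/2$ are opposite, so their hyperbolic sines add up to zero. This means that
\[
\zeta(2MY)\cosh\frac{pZ}2+\zeta(2MX)\cosh\frac{qZ}2=\zeta(pZ)\cosh MY+\zeta(qZ)\cosh MX .
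\]
Hence $F=\Phi/\zeta(Z)$ is the odd power series
\[
\frac{\zeta(pZ)}{\zeta(Z)}\Big(Z\cosh MY-\frac2p\sinh MY\Big)+\frac{\zeta(qZ)}{\zeta(Z)}\Big(Z\cosh MX-\frac2q\sinh MX\Big).
\]
By~\eqref{eq:qnumber}, the first summand is the odd part of $\sum_{u\in D_p}(Z-2/p)e^{uX+(M+u)Y}$. So for odd $k+l$ we have
\[
k!\,l!\,[X^kY^l]F=I_p(k,l)+I_q(l,k),
\]
where
\[
I_p(k,l)=\sum_{u\in D_p}\Big(\frac d{du}-\frac2p\Big)\big(u^k(M+u)^l\big).
\]
The statement is symmetric under the exchange of $(p,X)$ and $(q,Y)$, so we may assume that $k$ is even and $l$ is odd.

If $k=0$, we can set $X=0$ in the definition of $\Phi$. We get
\[
F|_{X=0}=\frac{\zeta((p+q)Y)}{\zeta(Y)}\Big(Y\cosh\frac{pY}2-\frac{\zeta(pY)}p\Big)\succeq0 .
\]
From now on $k\ge2$. We will use the following consequence of the symmetry of $D_p$ several times: the sum over $D_p$ of a monomial $u^i$ times a non-negative even function is non-negative. The same holds for $D_q$.

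For all $k,l\ge1$, differentiation gives
\begin{equation}\label{eq:I}
\begin{split}
I_p(k,l)={}&\sum_{u\in D_p}\Big(kM-\frac{2u^2}p\Big)u^{k-1}(M+u)^{l-1}\\
&+\Big(k+l-\frac{2M}p\Big)\sum_{u\in D_p}u^k(M+u)^{l-1}.
\end{split}
\end{equation}
Both sums are non-negative, because $2u^2/p<p/2<M$ on $D_p$. We also have
\[
I_q(l,k)=\sum_{u\in D_q}\Big(l-\frac{2u}q\Big)u^{l-1}(M+u)^k+k\sum_{u\in D_q}u^l(M+u)^{k-1}\ge0,
\]
where the first sum has non-negative terms since $l-1$ is even and $|2u/q|<1$. This finishes the proof if $k+l\ge2M/p$.

It remains to consider the case
\[
\varepsilon:=\frac p{2M}<\frac1{k+l}\le\frac1{l+2}.
\]
The set $D_p$ has $p$ elements, and they satisfy $|u|<\varepsilon M$. So~\eqref{eq:I} gives
\begin{equation}\label{eq:Ip}
I_p(k,l)\ge-\frac{2M}p\sum_{u\in D_p}u^k(M+u)^{l-1}\ge-2\varepsilon^2(1+\varepsilon)^{l-1}M^{k+l}.
\end{equation}
Next, we apply~\eqref{eq:I} to $I_q(l,k)$. Since $2M/q=1/(1-\varepsilon)<k+l$, we can drop the second sum. In the first sum we keep only the constant term of $(M+u)^{k-1}$ and use $q/2\le M$. We obtain
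\begin{equation}\label{eq:Iq}
I_q(l,k)\ge M^k\sum_{u\in D_q}u^{l-1}\big(l-(2u/q)^2\big).
\end{equation}

Let $l=1$, so that $\varepsilon<1/3$. We have $\sum_{u\in D_q}(2u/q)^2=(q^2-1)/(3q)$ and $q=2M(1-\varepsilon)>4M/3$. Thus~\eqref{eq:Iq} is at least $\frac23qM^k>\frac89M^{k+1}$, while~\eqref{eq:Ip} is at least $-\frac29M^{k+1}$.

Let $l\ge3$. We have $\sum_{u\in D_q}u^{l-1}\ge2\int_0^{(q-1)/2}u^{l-1}du$ and $(q-1)/2\ge M-p=M(1-2\varepsilon)$. Moreover, $(1-2\varepsilon)^l>(1+2/l)^{-l}>e^{-2}$. Therefore
\[
I_q(l,k)\ge\frac{2(l-1)}l(1-2\varepsilon)^lM^{k+l}>\frac4{3e^2}M^{k+l}>\frac18M^{k+l}.
\]
On the other hand, $2\varepsilon^2(1+\varepsilon)^{l-1}$ is less than $72/625$ for $l=3$ and less than $2e/49$ for $l\ge5$. Both numbers are smaller than $1/8$. So $I_p(k,l)+I_q(l,k)\ge0$ in all cases.
\end{proof}

\section{Inequalities for the piecewise polynomial}\label{sec:structure}

In this section we pass from the series $H$ to the terms of the alternating sum~\eqref{eq:Pk}. We fix $m$, $n$, and $\br\in\Z_{\ge0}^s$ with $|\br|=2g-2+m+n$.

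\subsection{The tails of the alternating sum}

For $j\ge0$ we define
\[
R_j=\sum_{k=j}^g(-1)^{k-j}P_k,\qquad\kappa_j(z)=\cS(z)\sum_{k\ge j}(-1)^{k-j}b_kz^{2k}.
\]
Thus $R_0=h_\br$, $R_{g+1}=0$, and $P_j=R_j+R_{j+1}$. Since $[\bz^{\br+1}]Z^{2k}V=0$ for $k>g$, Equation~\eqref{eq:Pk} gives
\begin{equation}\label{eq:Rj}
R_j=[\bz^{\br+1}]\,\kappa_j(Z)H .
\end{equation}
The next lemma is a form of the classical remainder formula for the midpoint Euler--Maclaurin expansion.

\begin{lemma}\label{lem:kernel}
For every $j\ge0$ we have $\kappa_j\succeq0$.
\end{lemma}

\begin{proof}
The series $\kappa_j$ are determined by $\kappa_0=1$ and $\kappa_j+\kappa_{j+1}=b_jz^{2j}\cS(z)$. Let $\varphi_j(t)=(-1)^jB_{2j}(t)/(2j)!$, where $B_i(t)$ are the Bernoulli polynomials. Then $\varphi_0=1$ and
\[
\varphi_j(\tfrac12)=b_j,\qquad\varphi_{j+1}''=-\varphi_j,\qquad\varphi_{j+1}'(\tfrac12)=0,\qquad\varphi_{j+1}'(0)=\tfrac12\delta_{j,0}.
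\]
Two integrations by parts give
\[
2z^2\int_0^{1/2}(b_{j+1}-\varphi_{j+1}(t))\cosh(tz)\,dt=2\int_0^{1/2}\varphi_j(t)\cosh(tz)\,dt-\delta_{j,0}.
\]
Since $\cS(z)=2\int_0^{1/2}\cosh(tz)\,dt$, it follows by induction that
\[
\kappa_j(z)=2z^{2j}\int_0^{1/2}(b_j-\varphi_j(t))\cosh(tz)\,dt,\qquad j\ge1.
\]
It is classical that $(-1)^jB_{2j-1}(t)>0$ for $0<t<1/2$, see~\cite[Section~23.1]{AbrSte64}. So $\varphi_j$ increases on this interval, and $b_j-\varphi_j\ge0$ there.
\end{proof}

We say that one point of $K$ is \emph{coarser} than another if it is obtained from it by a sequence of the following moves: permuting the entries of $\mu$ or of $\nu$, and replacing two entries $(a,b)$ of $\mu$, or of $\nu$, by $(a+b,0)$. A function is \emph{monotone} if it does not decrease when we pass to a coarser point.

\begin{theorem}\label{thm:main}
We have $h_\br=\sum_{k=0}^g(-1)^kP_k$, where the following holds for $0\le j,k\le g$.
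\begin{enumerate}
\item The function $P_k$ is continuous on $K$ and positive on $K\setminus\{0\}$. On the closure of each chamber it is a homogeneous polynomial of degree $2g+s-1-2k$.
\item At every non-zero integer point of $K$,
\[
0\le(-1)^j\Big(h_\br-\sum_{i<j}(-1)^iP_i\Big)\le P_j .
\]
\item The Hurwitz number $h_\br$, and more generally every tail $R_j$, is monotone on the non-zero integer points of $K$.
\item The function $P_k$ is monotone on the whole of $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is contained in Propositions~\ref{prop:closed} and~\ref{prop:positive}.

At a non-zero integer point we have $H\succeq0$. By~\eqref{eq:Rj} and Lemma~\ref{lem:kernel}, all the $R_j$ are non-negative there. The middle term in (2) is $R_j=P_j-R_{j+1}$, so this proves (2).

By Theorem~\ref{thm:merge} and Equation~\eqref{eq:zero},
\[
H(a,b,\mu';\nu)\preceq H(a+b,0,\mu';\nu)
\]
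at all non-zero integer points. Indeed, a zero entry of $\mu'$ or $\nu$ multiplies both sides by $Z$, and the two sides coincide if $ab=0$. By symmetry, the same holds for two entries of $\nu$. We multiply by $\kappa_j(Z)\succeq0$ and use~\eqref{eq:Rj} to obtain (3).

Finally, $P_k=R_k+R_{k+1}$ is monotone on integer points. It is then monotone on rational points by homogeneity, and on $K$ by continuity.
\end{proof}

\subsection{Optimal bounds}

Let
\[
Q(u)=\prod_{i=1}^s\frac{(u+\frac12)^{r_i+1}-(u-\frac12)^{r_i+1}}{(r_i+1)!},\qquad
C_k=b_k\int_{-1/2}^{1/2}Q^{(m+n-2+2k)}(u)\,du,
\]
where $Q^{(i)}$ is the $i$-th derivative. For example, $C_g=b_g\,|\br|!/(r_1!\cdots r_s!)$.

\begin{corollary}\label{cor:bounds}
Let $(\mu;\nu)\in K$ have degree $d=|\mu|>0$.
\begin{enumerate}
\item We have $0<P_k(\mu;\nu)\le C_kd^{\,2g+s-1-2k}$. The constant $C_k$ cannot be lowered, even if we only allow integer points inside the chambers.
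\item If $(\mu;\nu)$ is an integer point, then
\[
h_\br(\mu;\nu)\le d^{\,2g+s-2}\sum_{u\in D_d}Q^{(m+n-2)}(u/d),
\]
with equality for $\mu=(d,0,\dots,0)$ and $\nu=(d,0,\dots,0)$.
\item If $d$ is an integer and $m,n\ge d$, then on the integer points of degree $d$ each of the functions $h_\br$, $R_j$, $P_k$ attains its minimum when all non-zero parts are equal to $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The point $(d,0,\dots,0;d,0,\dots,0)$ is coarser than every point of degree $d$. By~\eqref{eq:dd} and~\eqref{eq:zero}, at this point
\[
H=\frac{Z^{m+n-2}}{d^2}\prod_{i=1}^s\zeta(dz_i)\sum_{u\in D_d}e^{uZ},
\]
and $V$ is given by the same formula with the sum replaced by the integral over $[-d/2,d/2]$. Multiplication by $Z$ acts on $e^{uZ}$ as $d/du$, and
\[
[\bz^{\br+1}]\,e^{uZ}\prod_{i=1}^s\zeta(dz_i)=d^{\,|\br|+s}Q(u/d).
\]
So the upper bounds in (1) and (2) are the values of $P_k$ and $h_\br$ at this point, and the inequalities follow from Theorem~\ref{thm:main}. The constant $C_k$ is optimal because $P_k$ is continuous and homogeneous, and the rays through the integer points of the chambers are dense in $K$. For (3), note that every integer point of degree $d$ is coarser than one whose entries are all $0$ or $1$.
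\end{proof}

\subsection{Example: ordinary double Hurwitz numbers}

Let all $r_i$ be equal to $1$, so that $s=2g-2+m+n$. For partitions $\mu$ and $\nu$ of $d$, we put
\[
\hat h_g(\mu;\nu)=\frac{h_{(1,\dots,1)}(\mu;\nu)}{s!\,d^{\,s-1}}.
\]
In the one case with $s=0$ the Hurwitz number is $1/d$, so we put $\hat h_0(d;d)=1$.

\begin{corollary}\label{cor:ordinary}
For fixed $g$ and $d$, the number $\hat h_g(\mu;\nu)$ does not decrease when two parts of $\mu$, or of $\nu$, are merged. So its minimum is at $(1^d;1^d)$ and its maximum is at $(d;d)$. If $2g-2+m>0$, then for every $\nu$
\begin{multline*}
\frac{d!}{d^{\,2g-3+m+d}}\prod_{i=1}^m\frac{\mu_i^{\mu_i}}{\mu_i!}\int_{\oM_{g,m}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_{i=1}^m(1-\mu_i\psi_i)}\\
\le\hat h_g(\mu;\nu)\le[t^{2g}]\frac{\prod_{i=1}^m\cS(\mu_it)}{\cS(t)},
\end{multline*}
and both bounds are attained.
\end{corollary}

\begin{proof}
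Let $s$ be the number of simple branch points before merging. If $s=1$, both values of $\hat h_0$ are $1$. Let $s\ge2$. Moving $(0,z_1)$ to the left in a Hurwitz word, we write $T$ as a sum over $i$ of $\zeta(\mu_iz_1)$ times the value of $G$ on the word in which $(0,z_1)$ is merged with $(\mu_i,0)$. Hence the coefficient of $z_1^1$ in $H$ is $d$ times the series $H$ in $z_2,\dots,z_s$. So Theorem~\ref{thm:merge} says that the Hurwitz number before merging is at most $sd$ times the Hurwitz number after merging. This is the first assertion.

In particular, $\hat h_g(\mu;1^d)\le\hat h_g(\mu;\nu)\le\hat h_g(\mu;d)$. The outer terms are the two displayed expressions, by the ELSV formula~\cite{ELSV01} and by the one-part formula of~\cite{GouJacVak05}.
\end{proof}

\subsection{Limits of the inequalities}\label{sec:limits}

\begin{remark}
The inequality $h_\br(a,b,\mu';\nu)\le h_\br(a+b,0,\mu';\nu)$ cannot be improved by a constant factor, for any $\br$. Indeed, compare the points $(ta-1,1,t\mu';t\nu)$ and $(ta,0,t\mu';t\nu)$ for $t\to\infty$. Since $P_0$ is continuous and positive, the ratio of the two values tends to~$1$.
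\end{remark}

\begin{remark}
Part (2) of Theorem~\ref{thm:main} fails at real points. For $m=n=1$ and $\br=(1,1,1,1)$, Equation~\eqref{eq:dd} gives $h_\br=d^3(d^2-1)(3d^2-7)/240$, which is negative at $d=3/2$.
\end{remark}

\begin{remark}
A coarser profile is also larger in the dominance order, but Theorem~\ref{thm:main} does not extend to that order. By~\cite[Section~3]{DucPouSch14}, inside a chamber the ordinary genus $0$ number is
\[
\frac{s!}d\sum\prod_i\mu_i^{\deg i-1}\prod_j\nu_j^{\deg j-1}.
\]
The sum is over the spanning trees of the complete bipartite graph $K_{m,n}$ that carry a positive flow with supplies $\mu$ and demands $\nu$. For $\nu=(4,4,4)$ and $\mu=(\mu_1,\mu_2)$ with $4<\mu_1<8$, there are six such trees, and the Hurwitz number is $12\mu_1\mu_2$. It drops from $432$ at $\mu=(6,6)$ to $420$ at $\mu=(7,5)$.
\end{remark}

\begin{remark}
By compactness, Theorem~\ref{thm:main} gives $P_k\ge c_kd^{\,2g+s-1-2k}$ on $K$ for some $c_k>0$. We have not determined the best $c_k$. For $m=n$, Corollary~\ref{cor:bounds} shows that $P_k(\mu;\nu)\ge P_k(1^n;1^n)$ at the integer points of degree $n$, and we do not know whether this holds at all real points of that degree. For ordinary numbers of genus $0$ it would read $\hat h_0\ge n!/n^n$, the constant in van der Waerden's bound for permanents.
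\end{remark}

\begin{thebibliography}{00}

\bibitem{AbrSte64} M.~Abramowitz, I.~A.~Stegun, Handbook of mathematical functions, National Bureau of Standards, Washington, 1964.

\bibitem{AccLewRuz26} D.~Accadia, D.~Lewa\'nski, G.~Ruzza, On the large genus of Hurwitz numbers, arXiv:2604.12880.

\bibitem{CavJohMar10} R.~Cavalieri, P.~Johnson, H.~Markwig, Chamber structure of double Hurwitz numbers, arXiv:1003.1805.

\bibitem{DoHeRob24} N.~Do, J.~He, H.~Robertson, The structure of Hurwitz numbers with fixed ramification profile and varying genus, arXiv:2409.06655.

\bibitem{DucPouSch14} E.~Duchi, D.~Poulalhon, G.~Schaeffer, Bijections for simple and double Hurwitz numbers, arXiv:1410.6521.

\bibitem{ELSV01} T.~Ekedahl, S.~Lando, M.~Shapiro, A.~Vainshtein, Hurwitz numbers and intersections on moduli spaces of curves, Invent.~Math.~\textbf{146} (2001), no.~2, 297--327.

\bibitem{GiaKraLew25} A.~Giacchetto, R.~Kramer, D.~Lewa\'nski, A new spin on Hurwitz theory and ELSV via theta characteristics, Selecta Math.~(N.S.)~\textbf{31} (2025), no.~5, Paper No.~90.

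\bibitem{GouJacVak05} I.~P.~Goulden, D.~M.~Jackson, R.~Vakil, Towards the geometry of double Hurwitz numbers, Adv.~Math.~\textbf{198} (2005), no.~1, 43--92.

\bibitem{GroHacKee15} M.~Gross, P.~Hacking, S.~Keel, Mirror symmetry for log Calabi--Yau surfaces~I, Publ.~Math.~Inst.~Hautes \'Etudes Sci.~\textbf{122} (2015), 65--168.

\bibitem{HahKra26} M.~A.~Hahn, R.~Kramer, Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers, arXiv:2603.06094.

\bibitem{HahKraLew17} M.~A.~Hahn, R.~Kramer, D.~Lewa\'nski, Wall-crossing formulae and strong piecewise polynomiality for mixed Grothendieck dessins d'enfant, monotone, and simple double Hurwitz numbers, arXiv:1710.01047.

\bibitem{Joh10} P.~Johnson, Double Hurwitz numbers via the infinite wedge, arXiv:1008.3266.

\bibitem{LouTey26} B.~Louf, L.~Teyssier, Very high genus double Hurwitz numbers via mixing times, arXiv:2610.16818.

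\bibitem{OkoPan06} A.~Okounkov, R.~Pandharipande, Gromov--Witten theory, Hurwitz theory, and completed cycles, Ann.~of Math.~(2)~\textbf{163} (2006), no.~2, 517--560.

\bibitem{ShaShaVai08} S.~Shadrin, M.~Shapiro, A.~Vainshtein, Chamber behavior of double Hurwitz numbers in genus~$0$, Adv.~Math.~\textbf{217} (2008), no.~1, 79--96.

\bibitem{ShaSpiZvo12} S.~Shadrin, L.~Spitz, D.~Zvonkine, On double Hurwitz numbers with completed cycles, J.~Lond.~Math.~Soc.~(2)~\textbf{86} (2012), no.~2, 407--432; arXiv:1103.3120.

\end{thebibliography}
\end{document}
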